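# Sharp constants and the exact Bellman function for general operators on martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best constants in Gundy's extrapolation theorem for martingales with values in a Hilbert space. Suppose that each atom of the filtration carries at least the fraction $\alpha=e^{-2s}$ of the measure of its parent. Then the weak-type $(1,1)$ constant is $2\cosh s$, and the $L^p$ constant, $1<p<2$, is $\sinh(s/p)/\sinh(s/q)$, where $q=p/(p-1)$. We also compute the Bellman function that Borovitskiy, Osipov, and Tselishchev associated with this problem, and we prove their two conjectures about it.

## 1. Introduction

Gundy's theorem [8], extended to vector-valued martingales by Kislyakov [10], says that a local $L^2$-bounded operator on martingales over a regular filtration has weak type $(1,1)$. Such an operator is therefore bounded in $L^p$ for $1<p<2$. The simplest examples are the martingale transforms. For them, Burkholder [4] obtained the sharp constants $2$ and $q-1$, and Bañuelos and Osękowski [2] computed the four-variable Bellman function.

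Borovitskiy, Osipov, and Tselishchev [3] brought the Bellman function method to general linear Gundy operators on the dyadic filtration. They defined a Bellman function $\mathbf B$, constructed a majorant for it, and deduced $L^p$-boundedness with an unspecified constant. They also made two conjectures: that unitary operators suffice in the definition of $\mathbf B$, and that $\mathbf B$ is the infimum of their Bellman-type functions. Osipov [11] carried the upper estimate over to all regular filtrations, again with unspecified constants. Among related recent results, Hormozi and Zhu [9] give explicit constants in the Gundy–Stein decomposition, and D'Emilio [6] proves sharp inequalities under predictable subordination in continuous time. To our knowledge, neither $\mathbf B$ nor the best constants in Gundy's theorem have been found before.

In this paper, we determine both, for every value of the regularity parameter, and prove the two conjectures. The constants are obtained in the full quasi-linear setting of Gundy's theorem. They exceed Burkholder's constants even in the dyadic case.

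We reduce the problem to one about martingales that stay below a parabola but may jump across it. The underlying condition goes back to Garsia [7]. The notion of $\alpha$-concavity and the first two steps in the proof of Lemma 8 come from the work of Slavin and Vasyunin [13] on BMO. The number $2\cosh s$ also occurs there, in a comparison of oscillations. Our special functions are modifications of Burkholder's [4, 5], and recovering a Bellman function from a family of such functions follows the scheme of [2].

## 2. Notation and preliminaries

We work on $I=[0,1)$ with Lebesgue measure. We write $\mathbb E$ for the integral, $\mathbb E_n$ for the conditional expectation with respect to $\mathcal F_n$, and $\Delta_nf=f_n-f_{n-1}$. The letters $H,H'$ denote nonzero real separable Hilbert spaces. Unless stated otherwise, $1<p<2$ and $\frac1p+\frac1q=1$.

Fix $0<\alpha\le\frac12$. A filtration is *$\alpha$-regular* if $\mathcal F_0$ is trivial, each $\mathcal F_n$ is finite, and $|J'|\ge\alpha|J|$ whenever an atom $J'$ of $\mathcal F_{n+1}$ (a *child*) lies in an atom $J$ of $\mathcal F_n$. All our filtrations are $\alpha$-regular. A filtration is *$\alpha$-homogeneous* if its atoms are intervals, all cut according to one fixed pattern whose shortest piece has relative length $\alpha$. For example, the $d$-adic filtration is $\frac1d$-homogeneous. A martingale is *simple* if it is eventually constant in $n$. We identify it with its last term.

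**Definition 1.** A *Gundy operator* with constants $C_1\ge1$, $C_2>0$ is a map $T$ from simple $H$-valued martingales to measurable scalar functions with the following properties.

- (G1) $|T(f+g)|\le C_1(|Tf|+|Tg|)$.
- (G2) $\|Tf\|_2\le C_2\|f\|_2$.
- (G3) If $f_0=0$ and each $\Delta_nf$ vanishes outside a set $\Sigma_n\in\mathcal F_{n-1}$, then $Tf$ vanishes outside $\bigcup_n\Sigma_n$.

**Definition 2.** The class $\mathcal G(H,H')$ consists of the linear contractions $T\colon L^2(\mathcal F_\infty;H)\to L^2(H')$ that are *local*: if $f$ has mean zero and vanishes outside an atom $J$, then $Tf$ vanishes outside $J$.

The members of $\mathcal G(H,\mathbb R)$ are Gundy operators with $C_1=C_2=1$. For the dyadic filtration, this is the class studied in [3]. The operators $f\mapsto(\mathbb Ef)g$ with $\|g\|_2=1$ show that there is no $L^p$ estimate for $p>2$.

Following [3], for $x\in H\times[0,\infty)^3$ we put
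$$
\mathbf B(x)=\sup\mathbb E\big[g\,T(f-\mathbb Ef)\big].
$$
The supremum is over $f\in L^2(\mathcal F_\infty;H)$, $g\in L^2$, and $T\in\mathcal G(H,\mathbb R)$ such that
$$
\mathbb Ef=x_1,\qquad \mathbb Eg^2-\mathbb E|T^*g-\mathbb ET^*g|^2=x_2,\qquad \mathbb E|f|^p=x_3,\qquad \mathbb E|g|^q=x_4 .
$$
By Jensen's inequality, such triples can exist only for $x$ in
$$
\Omega_p=\{x: |x_1|^p\le x_3,\ x_2^{q/2}\le x_4\}.
$$

The class $\mathcal K^p$ of [3] consists of the continuous functions $B$ on $\Omega_p$ that satisfy two conditions.

- (B1) $B(x)\ge0$ if $|x_1|^p=x_3$.
- (B2) If $x,x^\pm\in\Omega_p$ and $\frac12(x^++x^-)-x=(0,\Delta^2,0,0)$, then
$$B(x)\ge\tfrac12|x_1^+-x_1^-|\,|\Delta|+\tfrac12\big(B(x^+)+B(x^-)\big).$$

Theorem 1 of [3] states that, for the dyadic filtration and $1<p\le2$, every $B\in\mathcal K^p$ majorizes $\mathbf B$. We use this fact only in the proof of Theorem 3.

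## 3. A motivating example

For $1\le b\le1/\alpha$, set
$$
u=u(b)=\frac{1-\alpha b}{1-\alpha},\qquad v=v(b)=\frac{\sqrt\alpha\,(b-1)}{1-\alpha}.
$$
These quantities satisfy
$$
\alpha\,(b,b^2)+(1-\alpha)\,(u,u^2-v^2)=(1,1),\qquad v^2=(1-u)(b-u).\tag{1}
$$
Put $s=\frac12\log\frac1\alpha$, $\lambda_*=\alpha^{-1/q}$, and
$$
K_p=\frac{u(\lambda_*)}{v(\lambda_*)}=\frac{\sinh(s/p)}{\sinh(s/q)},\qquad K_1=2\cosh s=\alpha^{1/2}+\alpha^{-1/2}.
$$

In an $\alpha$-homogeneous filtration, take atoms $J_0\supset J_1\supset\dots$ with $|J_n|=\alpha^n$. For $1<b<\lambda_*$, let $F=ub^n$ and $g=vb^n$ on $J_n\setminus J_{n+1}$. By (1), the variance of $F$ on each $J_n$ equals the mean of $g^2$ there. This is the largest variance that locality permits for $T^*g$ (see Lemma 1). As $b\uparrow\lambda_*$, we have $\|F-\mathbb EF\|_q/\|g\|_q\to K_p$. The example is a multiplicative version of the extremal function for the John–Nirenberg inequality in [13].

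## 4. Main results

Our first theorem is the sharp form of Gundy's theorem.

**Theorem 1.** *Let $T$ be a Gundy operator on an $\alpha$-regular filtration. For every simple $f$,*
$$
\mu\,|\{|Tf|>\mu\}|\le C_1C_2K_1\|f\|_1\quad(\mu>0),\qquad \|Tf\|_p\le C_1C_2K_p\|f\|_p\quad(1<p<2).
$$
*On every $\alpha$-homogeneous filtration, both constants are the best possible for all $C_1$, $C_2$, and $H$. For $C_1=C_2=1$, they are already the best possible for unitary operators in $\mathcal G(\mathbb R,\mathbb R)$.*

In the dyadic case, the theorem gives
$$
K_1=\frac3{\sqrt2},\qquad K_p=\frac{2-2^{1/q}}{\sqrt2\,(2^{1/q}-1)},\qquad q-1<K_p<\frac{q-1}{\sqrt2\log2}<1.021\,(q-1).
$$
The inequalities follow from the monotonicity of $\sinh t/t$. These bounds apply, in particular, to the Haar transforms and to the Walsh–Rubio de Francia operator considered in [3].

Next, we describe the Bellman function. For $1<\lambda\le\lambda_*$, define
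$$
k=\frac{(1-\alpha)\,u(\lambda)^{q-1}}{1-\alpha\lambda^{q-1}},\qquad \kappa=\frac{k\,(\lambda^{q-1}-1)}{(\lambda-1)\,v(\lambda)^{q-2}},\qquad c=\frac{q\kappa}2,\tag{2}
$$
and
$$
\psi_1(t)=t^q-ct^2+c-\kappa,\qquad \psi_2(t)=kt^q-ct^2 .
$$
Let $t_*=\big(\kappa/(k(q-1))\big)^{1/(q-2)}$ be the inflection point of $\psi_2$. On $[0,t_*]$, let $\psi$ be the least concave majorant of $\max(\psi_1,\psi_2)$. For $t>t_*$, let $\psi=\psi_2$. We shall see that $\psi$ consists of the two graphs joined by a common tangent. For $r,Y\ge0$ and $x\in\Omega_p$, put
$$
U_\lambda(r,Y)=\inf_{y>0}\big\{y^q\psi(r/y)+cy^{q-2}(r^2-Y)\big\},\tag{3}
$$
$$
\mathcal B(x)=\inf_{r\ge0,\ 1<\lambda\le\lambda_*}\Big\{x_3^{1/p}\big(U_\lambda(r,x_2)+\kappa(\lambda)x_4\big)^{1/q}-r|x_1|\Big\}.\tag{4}
$$
For $p=2$, put $\mathcal B(x)=\big((x_3-|x_1|^2)(x_4-x_2)\big)^{1/2}$.

**Theorem 2.** *Let $1<p\le2$. On every $\alpha$-regular filtration, $\mathbf B\le\mathcal B$. On every $\alpha$-homogeneous filtration, $\mathbf B=\mathcal B$ on all of $\Omega_p$, and the supremum defining $\mathbf B$ does not change if $T$ is required to be unitary.*

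**Theorem 3.** *For the dyadic filtration and $1<p\le 2$, the function $\mathbf B$ belongs to $\mathcal K^p$ and is the least element of this class.*

The last assertion of Theorem 2 and Theorem 3 settle the two conjectures of [3]. We understand the first conjecture as an equality of suprema and do not claim that an extremal triple exists.

## 5. Guessing the candidate

This section is informal. For $\kappa\in\mathbb R$, let
$$
V_\kappa(r,Y)=r^q-\kappa Y^{q/2},\qquad D=\{(r,z): r\ge0,\ z\le r^2\},
$$
where the coordinates are related by $z=r^2-Y$. The dual $L^q$ estimate amounts to maximizing the expectation of $V_\kappa$ over martingales in $D$. If only small steps were allowed, this would lead to Burkholder's function and to the constant $q-1$.

However, identity (1) describes a step that jumps across the parabola. Suppose we repeat this step whenever we land on the parabola, and stop otherwise. Starting from $(r,r^2)$, we obtain the value $kr^q$, where
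$$
k=\frac{(1-\alpha)V_\kappa(u,v^2)}{1-\alpha b^q}.
$$
Formulas (2) say that $b=\lambda$ is the optimal ratio. Below the parabola, we take the least locally concave majorant of $V_\kappa$ with these boundary values. The Legendre transform in $Y$ turns its construction into a common tangent problem, which gives (3).

## 6. Reduction to admissible pairs

**Definition 3.** An adapted sequence $(F_n,Y_n)_{n=0}^N$ is an *admissible pair* if $F$ is an $H$-valued martingale, $Y_n\ge0$, and $Y_n-|F_n|^2$ is a martingale. The pair is *balanced* if $Y_0=|F_0|^2$.

The condition on $Y_n-|F_n|^2$ means that $\mathbb E_{n-1}Y_n=Y_{n-1}+\mathbb E_{n-1}|\Delta_nF|^2$. Admissibility is preserved if we add a constant vector to $F$, add a nonnegative constant to $Y$, or pass to $(tF,t^2Y)$.

**Lemma 1.** *Let $T\in\mathcal G(H,H')$, $g\in L^2(H')$, and $F=T^*g$. Then, for every $N$,*
$$F_n=\mathbb E_nF,\qquad Y_n=\mathbb E_n|g|^2-\mathbb E_n|F-F_n|^2,\qquad 0\le n\le N,$$
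*form an admissible pair, and $Y_0\ge|F_0|^2$.*

*Proof.* The sequence $Y_n-|F_n|^2=\mathbb E_n(|g|^2-|F|^2)$ is a martingale. Its initial value is nonnegative because $T^*$ is a contraction. For an atom $J$ of $\mathcal F_n$, put $\varphi=\mathbf 1_J(F-F_n)$. By locality,
$$\|\varphi\|_2^2=(F,\varphi)=(g,T\varphi)\le\|\mathbf 1_Jg\|_2\|\varphi\|_2.$$
Thus $Y_n\ge0$ on $J$. ∎

**Lemma 2.** *Let $(F,Y)$ be a balanced admissible pair, and let $e\in H$ be a unit vector. There is a unitary operator $S\in\mathcal G(H,H)$ on $L^2(\mathcal F_\infty;H)$ that fixes every element of $\ker\mathbb E_N$ and satisfies $SF_N=\sqrt{Y_N}\,e$.*

*Proof.* Let $S_0$ be the reflection of $L^2(\mathcal F_\infty;H)$ that exchanges the constant functions $F_0$ and $\sqrt{Y_0}\,e$. For $1\le n\le N$ and each atom $J$ of $\mathcal F_{n-1}$, the functions $\sqrt{Y_{n-1}}\,e+\Delta_nF$ and $\sqrt{Y_n}\,e$ have equal norms in $L^2(J;H)$. Let $S_n$ act on each such $J$ as the reflection that exchanges them. Whenever the two functions coincide, we take the identity instead.

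Each $S_n$ fixes $\ker\mathbb E_n$ pointwise. Hence, for $n\ge1$, it sends $\sqrt{Y_{n-1}}\,e+F_N-F_{n-1}$ to $\sqrt{Y_n}\,e+F_N-F_n$. Therefore $S=S_N\cdots S_0$ sends $F_N$ to $\sqrt{Y_N}\,e$.

Suppose $f$ has mean zero and vanishes outside an atom $J$ of $\mathcal F_j$. The operators $S_n$ with $n\le j$ fix $f$, and the remaining ones preserve the property of vanishing outside $J$. So $S$ is local. ∎

**Lemma 3.** *Let $T$ be a Gundy operator, and let $f=f_N$ be simple. There is a balanced admissible pair $(f_n,Y_n)_{n=0}^N$ such that $\mathbb E_N|Tf|^2\le(C_1C_2)^2Y_N$.*

*Proof.* We use the usual backward induction of optimal stopping. Set
$$
Z_N=(C_1C_2)^{-2}\,\mathbb E_N|Tf|^2,\qquad Z_n=\big(\mathbb E_nZ_{n+1}-\mathbb E_n|\Delta_{n+1}f|^2\big)_+ .
$$
Let $\tau$ be the first $n<N$ with $Z_n=0$, and let $\tau=\infty$ if there is none. Then $X_n=Z_n-|f_n|^2$ is a supermartingale, and $X_{n\wedge\tau}$ is a martingale.

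Let $f^\tau$ be the stopped martingale. By (G3) with $\Sigma_n=\{\tau<n\}$, we have $T(f-f^\tau)=0$ on $\{\tau=\infty\}$. By (G1), it follows that $|Tf|\le C_1|Tf^\tau|$ on this set. Now (G2) gives
$$
X_0=\mathbb EX_{\tau\wedge N}=\mathbb E\big[Z_N\mathbf 1_{\{\tau=\infty\}}\big]-\|f^\tau\|_2^2\le0 .
$$
The martingale $M_n=\sum_{j=1}^n(X_j-\mathbb E_{j-1}X_j)$ satisfies $M_n\ge X_n-X_0\ge X_n$. Thus $Y_n=|f_n|^2+M_n\ge Z_n\ge0$, and this pair has the required properties. ∎

We call a function $W$ on $D$ *$\alpha$-concave* if $W(P)\ge\sum\beta_iW(P_i)$ whenever $P_i\in D$, $\beta_i\ge\alpha$, $\sum\beta_i=1$, and $P=\sum\beta_iP_i\in D$.

**Lemma 4.** *Let $W$ be $\alpha$-concave and nonincreasing in $r$. For an admissible pair, put $P_n=(|F_n|,|F_n|^2-Y_n)$. Then $\mathbb EW(P_N)\le W(P_0)$.*

*Proof.* The point $\mathbb E_nP_{n+1}$ has the same second coordinate as $P_n$, and its first coordinate is at least that of $P_n$. So it lies in $D$, and
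$$\mathbb E_nW(P_{n+1})\le W(\mathbb E_nP_{n+1})\le W(P_n).\qquad∎$$

## 7. Properties of the candidate

Fix $\lambda\in(1,\lambda_*]$, and write $V=V_\kappa$ and $U=U_\lambda$.

**Lemma 5.** *We have $k>1$ and*
$$
\alpha kb^q+(1-\alpha)V\big(u(b),v(b)^2\big)\le k,\qquad 1\le b\le1/\alpha,\tag{5}
$$
*with equality at $b=\lambda$. The function $\lambda\mapsto\kappa$ maps $(1,\lambda_*]$ onto $[K_p^q,\infty)$, and $\kappa(\lambda_*)=K_p^q$.*

*Proof.* Strict convexity gives $\alpha\lambda^{q-1}+(1-\alpha)u(\lambda)^{q-1}>1$, so $k>1$. Equality at $b=\lambda$ follows by substituting (2).

Since $v(b)/(b-1)$ is constant, it remains to show that
$$
\omega(b)=(b-1)^{-q}\big[k(\alpha b^q-1)+(1-\alpha)u(b)^q\big]
$$
is largest at $b=\lambda$. We have
$$
\omega'(b)=q(b-1)^{-q-1}\big[k-k\alpha b^{q-1}-(1-\alpha)u(b)^{q-1}\big].
$$
The expression in brackets is concave in $b$, positive at $b=1$, and zero at $b=\lambda$. This proves (5).

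At $b=\lambda_*$, inequality (5) reads $\kappa\ge K_p^q$, and it is an equality if $\lambda=\lambda_*$. Finally, $\kappa$ is continuous in $\lambda$, and (2) gives
$$
k-1=O\big((\lambda-1)^2\big),\qquad\kappa\asymp(\lambda-1)^{2-q}\qquad\text{as }\lambda\downarrow1.\tag{6}
$$
In particular, $\kappa\to\infty$. ∎

**Lemma 6.** *There are points $0<\gamma<a<t_*$ and an affine function $\Lambda$ such that $\psi=\psi_1$ on $[0,\gamma]$, $\psi=\Lambda$ on $[\gamma,a]$, and $\psi=\psi_2$ on $[a,\infty)$. The function $\psi$ is $C^1$, majorizes $\psi_1$, and is nonincreasing on $[0,t_*]$.*

*Proof.* Both $\psi_1$ and $\psi_2$ are strictly concave on $[0,t_*]$ and have zero derivative at $0$. The difference $\psi_2-\psi_1$ is strictly increasing.

We claim that the tangent to $\psi_2$ at $t_*$ lies strictly above $\psi_1$ on $[0,t_*]$. Let $\pi_m$ be the quadratic Taylor polynomial of $kt^q$ at $m>0$, and let $c_m$ be its leading coefficient. Put
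$$\ell_m(r,Y)=\pi_m(r)-c_mY.$$
This function is affine in the coordinates $(r,z)$. Since $c_{t_*}=c$, the claim says that $\ell_{t_*}(r,1)>V(r,1)$ for $0\le r\le t_*$.

We have $\partial_m\ell_m=c_m'\big((r-m)^2-Y\big)$ with $c_m'>0$. So the minimum of $\ell_m(r,Y)$ over $m\ge r$ is attained at $m=r+\sqrt Y$. (The minimal value is a multiple of Burkholder's function.) It therefore suffices to prove that $\ell_{r+\sqrt Y}(r,Y)>V(r,Y)$ for $Y>0$.

By homogeneity, we may assume that $(r,Y)=(u(b),v(b)^2)$ with $1<b\le1/\alpha$. By (1), the number $m=u+v$ lies in $(1,b)$. The third derivative of $kt^q$ is positive, so $\pi_m(1)>k$ and $\pi_m(b)<kb^q$. Now (1) and (5) give
$$
(1-\alpha)\ell_m(u,v^2)=\pi_m(1)-\alpha\pi_m(b)>k-\alpha kb^q\ge(1-\alpha)V(u,v^2).
$$
This proves the claim.

The tangent to $\psi_2$ at $0$ is the zero function, while $\psi_1(0)>0$. By continuity, the tangent $\Lambda$ at some $a\in(0,t_*)$ majorizes $\psi_1$ on $[0,t_*]$ and touches it at a point $\gamma$. Then
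$$(\psi_2-\psi_1)(\gamma)\le0\le(\psi_2-\psi_1)(a),$$
so $\gamma\le a$. Since $\Lambda'<0=\psi_1'(0)$, we have $\gamma>0$. Hence $\psi_1'(\gamma)=\Lambda'=\psi_2'(a)>\psi_1'(a)$, and $\gamma<a$. Thus $\Lambda$ is a common tangent, and all the assertions follow. ∎

Set
$$G(r,y)=y^q\psi(r/y),\qquad W(r,z)=U(r,r^2-z)=\inf_{y>0}\{G(r,y)+cy^{q-2}z\}.$$
Define a monic quadratic polynomial $Q$ by
$$(q-2)c\,\big(Q(t)-t^2\big)=q\Lambda(t)-t\Lambda'(t).$$
The tangency conditions give $Q(\gamma)=1$, $Q(a)=0$, and $(q-2)c\,Q'(a)=a\psi_2''(a)<0$. Therefore $Q(t)=(a-t)(a'-t)$ with $a'>a$. Differentiating, we obtain
$$
\partial_yG(r,y)=(q-2)c\,y^{q-3}\big(\eta(r,y)-r^2\big),\qquad
\eta(r,y)=\begin{cases}0,& r\ge ay,\\ y^2Q(r/y),&\gamma y\le r\le ay,\\ y^2,& r\le\gamma y.\end{cases}\tag{7}
$$
The function $\eta$ is continuous. For $y\ge r/a$, it increases strictly in $y$ from $0$ to $\infty$. Consequently, for $(r,Y)\ne(0,0)$, the infimum in (3) is attained at the unique $y\ge r/a$ with $\eta(r,y)=Y$. This $y$ depends continuously on $(r,Y)$.

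**Lemma 7.**

(a) *The function $U$ is continuous, is concave and nonincreasing in $Y$, and satisfies $U(tr,t^2Y)=t^qU(r,Y)$ for $t>0$. Moreover, $U\ge V$, with equality if $r\le\gamma\sqrt Y$, and $U(r,0)=kr^q$.*

(b) *The function $W$ is nonincreasing in $r$ and is concave on every segment contained in $D$.*

(c) *Every point of $D$ with $r>\gamma\sqrt Y$ lies on a segment in $D$ on which $W$ is affine, with $Y=0$ at one endpoint and $U=V$ at the other.*

*Proof.* If $\psi$ is replaced by $\psi_1$, the infimum in (3) equals $V$ and is approached as $y\to\sqrt Y$. Together with (3) and the description of the minimizer, this gives (a).

Away from the origin, the envelope theorem gives $\partial_rW=y^{q-1}\psi'(r/y)$. This is nonpositive, since $r/y\le a$. Next, let $y$ be the minimizer at a point of $D$ other than the origin. The function $G(\cdot,y)+cy^{q-2}z$ majorizes $W$ and touches it at that point. It is concave nearby, because $r/y\le a<t_*$. A continuous function on a segment that has such a local majorant at every interior point is concave. The origin is not interior to any segment in $D$, so (b) follows.

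For fixed $y$, the points with $Y=y^2Q(r/y)$ and $\gamma y\le r\le ay$ form a segment in the $(r,z)$-plane, because $Q$ is monic. On this segment, $W=y^q\Lambda(r/y)+cy^{q-2}z$. This gives (c). ∎

The next lemma is the main step of the paper.

**Lemma 8.** *The function $W$ is $\alpha$-concave.*

*Proof.* **Step 1: reduction to two points.** Let $P=\sum_{i=1}^n\beta_iP_i$ with $n\ge3$. The point $P$ is a convex combination of the $n$ points $(1-\beta_i)^{-1}\sum_{j\ne i}\beta_jP_j$. Since the set $\{z>r^2\}$ is convex, one of these points lies in $D$. The weights $\beta_i$, $1-\beta_i$, and $\beta_j/(1-\beta_i)$ are all at least $\alpha$. By induction, it is enough to treat $n=2$.

**Step 2: reduction to a point of the parabola.** Let $P\in[P^-,P^+]$, with both weights at least $\alpha$. By Lemma 7(b), we may assume that the segment leaves $D$. It does so along an open interval, which we may assume lies between $P$ and $P^+$. Let $A$ be the endpoint of this interval nearest to $P$, and define $\tilde P$ by $A=\alpha P^++(1-\alpha)\tilde P$. Then $\tilde P\in[P^-,A]\subset D$.

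It suffices to prove that
$$
W(A)\ge\alpha W(P^+)+(1-\alpha)W(\tilde P).\tag{8}
$$
Indeed, (8) says that the slope of $W$ from $\tilde P$ to $A$ is at least its slope from $A$ to $P^+$. By concavity on $[P^-,A]$, the same is true of the slope from $P^-$ to $A$. Thus $W$ lies above its chord over $[P^-,P^+]$ at $A$. By concavity again, it lies above this chord at $P$.

The segment is not vertical, so $A$ is not the origin. By homogeneity, we may take $A=(1,1)$, where $W(A)=k$. Let $b\ne1$ be the first coordinate of $P^+$.

**Step 3: the case $b<1$.** Take $y=1/a$. The affine function $L(r,z)=y^q\Lambda(r/y)+cy^{q-2}z$ equals $W$ at $A$ and majorizes $W$ wherever $r\le t_*/a$. This region contains $P^+$ and a neighborhood of $A$ in $D$. By concavity on $[A,\tilde P]$, we also have $W(\tilde P)\le L(\tilde P)$. This gives (8).

**Step 4: the case $b>1$.** Now $b\le1/\alpha$, and the first coordinate of $\tilde P$ is $u=u(b)$. The right-hand side of (8) is at most
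$$
M(b)=\inf_{y>0}\big\{\alpha G(b,y)+(1-\alpha)G(u,y)+cy^{q-2}\big\}.
$$
We show that $M\le k$ on $(1,1/\alpha]$. For $b\le t_*/a$, this follows by taking $y=1/a$ and using the concavity of $\psi$ on $[0,t_*]$.

By (1) and (7), the infimum is attained at the unique solution $y$ of
$$
\alpha\eta(b,y)+(1-\alpha)\eta(u,y)=(1-\alpha)v^2 .\tag{9}
$$
This solution depends continuously on $b$. Hence $M$ is $C^1$, and
$$
M'(b)=\alpha y^{q-1}\big(\psi'(t_+)-\psi'(t_-)\big),\qquad\text{where } (t_-,t_0,t_+)=\Big(\frac uy,\frac1y,\frac by\Big).
$$
Since $Q$ is monic, (1) also gives
$$
\alpha Q(t_+)+(1-\alpha)Q(t_-)=Q(t_0)+(1-\alpha)v^2/y^2.\tag{10}
$$

Suppose that $M$ exceeds $k$ somewhere, and let $b$ be a point of maximum. Then $\psi'(t_+)\ge\psi'(t_-)$, with equality unless $u=0$.

First, $t_+>a$. Otherwise, the concavity of $\psi$ on $[0,a]$, which is strict on $[0,\gamma]$, would force $\gamma\le t_-<t_+\le a$. Then (9) and (10) would give $Q(t_0)=0$, although $t_0<a$.

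Thus $\eta(b,y)=0$, and (9) becomes $\eta(u,y)=v^2$. It follows that $t_-<a$ and
$$
M(b)=\alpha kb^q+(1-\alpha)U(u,v^2).
$$
If $t_-\le\gamma$, then $U(u,v^2)=V(u,v^2)$, and (5) gives $M(b)\le k$. So $\gamma<t_-<a$. In particular, $u>0$, and therefore $\psi_2'(t_+)=\Lambda'$.

Put $h=\Lambda-\psi_2$. The function $h'$ is strictly concave and vanishes at $a$ and at $t_+$, and $h(a)=0$. Hence $h'<0$ on $[0,a)$ and $h(t_+)>0$. By the definition of $Q$,
$$
qh(t)-th'(t)=(q-2)c\,Q(t).\tag{11}
$$
So $Q(t_+)>0$, and thus $t_+>a'$. By (1), the equation $\eta(u,y)=v^2$ reads
$$
(a-t_-)(a'-t_-)=(t_0-t_-)(t_+-t_-).
$$
All four factors are positive and $t_+>a'$, so $t_0<a$. Moreover, (10) now gives $Q(t_0)=\alpha Q(t_+)$. Using (11) and $h'(t_+)=0$, we obtain
$$
\frac{M(b)-k}{y^q}=\alpha\psi_2(t_+)+(1-\alpha)\Lambda(t_-)-\psi_2(t_0)=h(t_0)-\alpha h(t_+)=\frac{t_0h'(t_0)}q<0 .
$$
This contradiction completes the proof. ∎

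For $\kappa\in\mathbb R$, let $\mathcal V_\kappa(r,Y)$ be the supremum of $\mathbb EV_\kappa(|F_N|,Y_N)$ over scalar admissible pairs with $(F_0,Y_0)=(r,Y)$ and arbitrary $N$.

**Proposition.**

(a) *Every admissible pair satisfies*
$$\mathbb EV_{\kappa(\lambda)}(|F_N|,Y_N)\le\mathbb EU_\lambda(|F_N|,Y_N)\le U_\lambda(|F_0|,Y_0).$$

(b) *On an $\alpha$-homogeneous filtration, $\mathcal V_{\kappa(\lambda)}=U_\lambda$, and $\mathcal V_\kappa\equiv\infty$ for $\kappa<K_p^q$.*

*Proof.* Part (a) follows from Lemmas 4, 7, and 8. For (b), we build pairs from two moves. By self-similarity, each move can be made on any atom.

A *jump* with ratio $b$ starts from $(F,Y)=(r,0)$. It goes to $(br,0)$ on one shortest child and to $(ur,v^2r^2)$ on the other children. It is admissible by (1).

A *slide* along a segment $[P',P'']\subset D$ is the $D$-valued martingale $\mathbb E_n(\mathbf 1_\Sigma P'+\mathbf 1_{I\setminus\Sigma}P'')$, where $\Sigma$ is a finite union of atoms. It defines an admissible pair with $F\ge0$. The possible values of $|\Sigma|$ are dense in $[0,1]$.

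Let $k'=\mathcal V_\kappa(1,0)\ge1$, so that $\mathcal V_\kappa(r,0)=k'r^q$ for $r>0$. A jump gives
$$
k'\ge\alpha b^qk'+(1-\alpha)V_\kappa(u,v^2).
$$
If $\kappa<K_p^q$, the choice $b=\lambda_*$ shows that $k'=\infty$. From any starting point $(r,Y)$ with $r\ge0$, one admissible step reaches $(r+1,0)$ on a shortest child. So $\mathcal V_\kappa\equiv\infty$.

Now let $\kappa=\kappa(\lambda)$. If $\lambda<\lambda_*$, the choice $b=\lambda$ and Lemma 5 give $k'\ge k(\lambda)$. For $\lambda=\lambda_*$, the same inequality follows by a limit, since $\mathcal V_\kappa$ is nonincreasing in $\kappa$. Thus $\mathcal V_\kappa\ge U_\lambda$ where $Y=0$. A constant pair gives this inequality where $U_\lambda=V_\kappa$.

By Lemma 7(c), every other point has the form $P=tP'+(1-t)P''$ with $0<t<1$. Here $P'$ is on the parabola, $U_\lambda=V_\kappa$ at $P''$, and $W$ is affine between them. Choose sets $\Sigma_j$ with measures $t_j\uparrow t$, and points $P_j''\in[P,P'']$ such that $P=t_jP'+(1-t_j)P''_j$. Slide from $P$, then continue almost optimally from $P'$ and stop at $P_j''$. Letting $j\to\infty$, we get $\mathcal V_\kappa\ge U_\lambda$ at $P$. ∎

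## 8. Proof of Theorem 1

**The $L^p$ estimate.** First, let $T\in\mathcal G(H,H')$ and $g\in L^q(H')$. Take the pair from Lemma 1 and $\lambda=\lambda_*$. We have $Y_N\le\mathbb E_N|g|^2$ and $z_0=|F_0|^2-Y_0\le0$. The Proposition and Lemma 7 give
$$
\mathbb E|F_N|^q-K_p^q\,\mathbb E|g|^q\le W(|F_0|,z_0)\le W(0,z_0)=V_\kappa(0,-z_0)\le0 .
$$
Letting $N\to\infty$, we get $\|T^*g\|_q\le K_p\|g\|_q$. By duality, $\|Tf\|_p\le K_p\|f\|_p$.

Now let $T$ be a Gundy operator. Take the pair from Lemma 3 and the operator $S$ that Lemma 2 associates with it. Since $p<2$,
$$
\|Tf\|_p\le\big\|(\mathbb E_N|Tf|^2)^{1/2}\big\|_p\le C_1C_2\big\|\sqrt{Y_N}\big\|_p=C_1C_2\|Sf\|_p\le C_1C_2K_p\|f\|_p .
$$

**The weak-type estimate.** Put $\sigma=\sqrt\alpha$, and define a function on $D$ by
$$
w(r,z)=\begin{cases}\min(-z,\,1-K_1r),& r\le1/\sigma,\\ 1-K_1r,& r\ge\sigma.\end{cases}
$$
The two formulas agree for $\sigma\le r\le1/\sigma$, because there $z\le r^2\le K_1r-1$. The function $w$ is nonincreasing in $r$.

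It is also $\alpha$-concave. If the barycenter has $r\ge\sigma$, this follows from the inequality $w\le1-K_1r$, which holds on all of $D$. Otherwise, all the points have first coordinate at most $r/\alpha\le1/\sigma$. In that region, $w$ is the restriction of a concave function.

For $r\le1/\sigma$, we have $-z=Y-r^2\ge Y-K_1r$. Hence $w\ge\min(1,Y)-K_1r$ on $D$. Since $w(r,0)\le0$, Lemma 4 gives
$$
\mathbb E\min(1,Y_N)\le K_1\mathbb E|F_N|
$$
for every balanced pair. Apply this to the pair from Lemma 3, rescaled by $t=C_1C_2/\mu$. We obtain
$$
|\{|Tf|>\mu\}|\le\mathbb E\min\big(1,\mu^{-2}\,\mathbb E_N|Tf|^2\big)\le\mathbb E\min(1,t^2Y_N)\le tK_1\|f\|_1 .
$$

**Sharpness for unitary operators.** Let the filtration be $\alpha$-homogeneous, and let $0<\kappa<K_p^q$. By the Proposition, some scalar pair starting from $(0,0)$ satisfies $\mathbb E|F_N|^q>\kappa\,\mathbb EY_N^{q/2}$. Take $S$ from Lemma 2, and let $f=|F_N|^{q-2}F_N$. Then
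$$(Sf,\sqrt{Y_N})=(f,F_N)=\|f\|_p\|F_N\|_q,$$
so $\|Sf\|_p>\kappa^{1/q}\|f\|_p$.

For the weak type, slide along the segment from $P'=(\sigma,\sigma^2)$ to $P''=(0,-1)$, which lies in $D$. Choose $t=|\Sigma|$ slightly larger than $1/(1+\alpha)$. Stop at $P''$, where $Y=1$. From $P'$, make up to $n$ jumps with ratio $1/\alpha$, stopping as soon as $F=0$. At such a stop, $Y\ge\sigma^2/\alpha=1$.

The initial point has $z_0=t\alpha-(1-t)>0$. Adding $z_0$ to $Y$ makes the pair balanced. Lemma 2 then gives $S$ with $SF_N>1$ outside a set of measure at most $\alpha^n$. Since $F\ge0$, we have $\|F_N\|_1=t\sigma$, and this tends to $1/K_1$ as $t\downarrow1/(1+\alpha)$.

**Sharpness for all $C_1$, $C_2$, and $H$.** By considering one coordinate, we may take $H=\mathbb R$. Let $S$ and $f=f_N$ be as in either example above, with $p=1$ in the second. Since $p<2$, there are martingale differences $\chi$, each supported on a single atom $J$, such that $|J|\to0$, $\|\chi\|_p\to0$, and $\|\chi\|_2\to\infty$. For small $J$, we have $S\chi=\chi$.

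Put $f'=f+\chi$, and define
$$
Tf'=(C_1\mathbf 1_{I\setminus J}+\mathbf 1_J)\,|Sf'|,\qquad T\varphi=|S\varphi|\quad\text{for }\varphi\ne f'.
$$
Then $|S\varphi|\le T\varphi\le C_1|S\varphi|$ for all $\varphi$, which gives (G1) and (G3). Also, $\|Tf'\|_2^2\le\|f'\|_2^2+C_1^2\|f\|_2^2$, so (G2) holds with the constant $1+o(1)$. Finally, $Tf'=C_1|Sf|$ outside $J$, and $\|f'\|_p\to\|f\|_p$. Multiplying $T$ by $C_2/(1+o(1))$ finishes the proof. ∎

## 9. Proof of Theorem 2

For $p=2$, we replace the family $U_\lambda$ by the family $V_\kappa$, $\kappa\ge1$, in this section and the next. Then (4) yields the stated formula for $\mathcal B$. The Proposition holds with $K_2=1$, because
$$\mathbb EV_\kappa(|F_N|,Y_N)=V_\kappa(|F_0|,Y_0)+(1-\kappa)\mathbb E|F_N-F_0|^2.$$
With this convention, the arguments below cover $p=2$ as well.

**The upper bound.** Let $(f,g,T)$ be a triple for $x$, let $F=T^*g$, and let $\xi\in H$. Shift the pair from Lemma 1 so that it starts from $(\xi,x_2)$. The Proposition and Fatou's lemma give
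$$
\mathbb E|\xi+F-\mathbb EF|^q\le U_\lambda(|\xi|,x_2)+\kappa x_4 .
$$
On the other hand,
$$\mathbb E[g\,T(f-\mathbb Ef)]=\mathbb E[f\cdot(\xi+F-\mathbb EF)]-\xi\cdot x_1.$$
Apply Hölder's inequality, and take $\xi$ of length $r$ in the direction of $x_1$. This gives $\mathbf B\le\mathcal B$.

**Boundary values.** Since $U_\lambda\ge V_\kappa$, we have $\mathcal B\ge0$ on $\Omega_p$. We claim that
$$
\mathcal B(x)=0\qquad\text{if }x_2^{q/2}=x_4\ \text{ or }\ |x_1|^p=x_3.\tag{12}
$$
For $p=2$, this is clear. For $p<2$, take $r=0$ in the first case. In the second, take $r=1/(\lambda-1)$ and use $U_\lambda(r,x_2)\le kr^q$. By (6), the expression in (4) is at most
$$|x_1|\,r\big((k+\kappa x_4r^{-q})^{1/q}-1\big)=O(\lambda-1).$$

From now on, the filtration is $\alpha$-homogeneous, and each atom has $d$ children. Fix a unit vector $e\in H$ such that $x_1=|x_1|e$.

**An auxiliary unitary operator.** We construct a unitary $R\in\mathcal G(H,\mathbb R)$ that maps the constant function $e$ to $1$. To each atom $J$, we assign a closed subspace $X_J\subset L^2(J)$ of dimension $\dim H$.

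- If $\dim H<\infty$, let $X_J$ consist of the polynomials on $J$ of degree less than $\dim H$, as in Alpert's construction [1].
- If $\dim H=\infty$, let $\varepsilon_j$ be a fixed nonzero mean-zero function of the $j$th digit of a point, that is, of the index of the child entered at step $j$. For an atom $J$ of $\mathcal F_n$, let $X_J$ be the closed span of $\mathbf 1_J$ and the functions $\varepsilon_j\mathbf 1_J$, $j>n$.

In both cases, $\mathbf 1_J\in X_J\subset\bigoplus_{J'}X_{J'}$, where $J'$ runs over the children of $J$. The orthogonal complement $X_J'$ of $X_J$ in this sum has dimension $(d-1)\dim H$. In the second case, this holds because $X_J'$ contains $\varepsilon_{n+1}\varepsilon_j\mathbf 1_J$ for all $j>n+1$.

Step functions are dense, so $L^2=X_I\oplus\bigoplus_JX'_J$. Let $R$ map the constants isometrically onto $X_I$, with $e\mapsto1$, and let it map the $H$-valued martingale differences on $J$ isometrically onto $X'_J$. This operator has the required properties.

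**Special triples.** Call $(f,g,T)$ *special* if $T\in\mathcal G(H,\mathbb R)$ is unitary, $f=\varphi e$, and $T^*g=Fe$, where $\varphi$ and $F$ are scalar and $\mathbb EF\ge0$. Regard $x_1=\mathbb E\varphi$ as a real number, and let $\mathbf B_0(x)$ be the supremum over special triples. For such triples, $\mathbb EF=\sqrt{x_2}$, and the functional equals $\mathbb E\varphi F-x_1\sqrt{x_2}$. It suffices to prove that $\mathbf B_0\ge\mathcal B$.

Every scalar admissible pair with $F_0=\sqrt{Y_0}$ yields special triples with $g=\sqrt{Y_N}$, $F=F_N$, and arbitrary $\varphi\in L^2$. Indeed, apply Lemma 2 to $(Fe,Y)$, and follow $S$ by the direct sum of copies of $R$ on the atoms of $\mathcal F_N$. The composition is local, because $S$ fixes $\ker\mathbb E_N$ pointwise.

In particular, take a nonzero $\mathcal F_1$-measurable $\varepsilon$ with mean zero, and put
$$F_1=\sqrt{x_2}+t\varepsilon,\qquad Y_n=F_n^2,\qquad\varphi=x_1+t'\varepsilon,\qquad t,t'\ge0.$$
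Varying $t$ and $t'$, we see that special triples exist for every $x\in\Omega_p$ and that $\mathbf B_0\ge0$. Hence $\mathbf B_0=\mathcal B$ at the points listed in (12).

For fixed $x_2$, the function $\mathbf B_0$ is concave in $(x_1,x_3,x_4)$. To see this, decompose $[0,t)$ and $[t,1)$, up to null sets, into disjoint atoms. Place copies of one special triple on the atoms of the first set and copies of another on the atoms of the second. The direct sum of the operators is unitary and local, and $F$ has mean $\sqrt{x_2}$ on every piece. So the new triple is special, and both its coordinates and its functional are the corresponding convex combinations.

**The lower bound.** Let $|x_1|^p<x_3$ and $x_2^{q/2}<x_4$. The finite concave function $\mathbf B_0$ has a supergradient $(-\xi,\rho,\nu)$ at $x$ in the variables $(x_1,x_3,x_4)$.

Take any scalar admissible pair starting from $(\xi,x_2)$ and any $\varphi\in L^2$. After shifting $F$, we obtain a special triple whose functional is $\mathbb E\varphi(F_N-\xi)$. Therefore
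$$
\mathbb E\big[\varphi F_N-\rho|\varphi|^p-\nu Y_N^{q/2}\big]\le\mathbf B_0(x)+\xi x_1-\rho x_3-\nu x_4 .
$$
The left-hand side is bounded in $\varphi$ even when $F_N\not\equiv0$, so $\rho>0$.

We have $\sup_{t\in\mathbb R}(tF-\rho|t|^p)=\theta|F|^q$, where $\theta=q^{-1}(p\rho)^{-q/p}$. Put $\kappa=\nu/\theta$. Maximizing first over $\varphi$ and then over the pair, we get
$$
\theta\,\mathcal V_\kappa(|\xi|,x_2)\le\mathbf B_0(x)+\xi x_1-\rho x_3-\theta\kappa x_4 .
$$
By the Proposition and Lemma 5, $\kappa=\kappa(\lambda)$ for some $\lambda$, and $\mathcal V_\kappa=U_\lambda$. Finally, Young's inequality gives
$$
\mathbf B_0(x)\ge\rho x_3+\theta\big(U_\lambda(|\xi|,x_2)+\kappa x_4\big)-|\xi||x_1|\ge\mathcal B(x).\qquad∎
$$

**Remark.** On part of $\Omega_p$, formula (4) has a closed form. Let $p<2$. Since $U_\lambda\ge V_\kappa$ and $\kappa\ge K_p^q$, Hölder's inequality gives
$$
\mathcal B(x)\ge K_p\,(x_3-|x_1|^p)^{1/p}\,(x_4-x_2^{q/2})^{1/q}.
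$$
Take $\lambda=\lambda_*$ and $r^q=K_p^q|x_1|^p(x_4-x_2^{q/2})/(x_3-|x_1|^p)$. By Lemma 7(a), the inequality becomes an equality whenever this $r$ is at most $\gamma(\lambda_*)\sqrt{x_2}$. In particular, it is an equality for $x_1=0$.

## 10. Proof of Theorem 3

By Theorem 2 and [3, Theorem 1], it is enough to check that $\mathcal B\in\mathcal K^p$ for $\alpha=\frac12$. Condition (B1) follows from (12).

Since $\mathcal B$ depends on $x_1$ only through $|x_1|$, we may prove continuity for $H=\mathbb R$. By (4) and Lemma 7(a), $\mathcal B$ is an infimum of continuous concave functions. So it is concave and upper semicontinuous. Being nonnegative, it is continuous at the points listed in (12). Near every other point, $\Omega_p$ coincides with the whole space or with the half-space $x_2\ge0$. A finite concave function on a polytope is lower semicontinuous [12, Theorem 10.2], so $\mathcal B$ is continuous at those points too.

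Let $x$, $x^\pm$, and $\Delta$ be as in (B2), and fix $\xi\in H$ and $\lambda$. Choose a unit vector $e$ with $e\cdot(x_1^+-x_1^-)=|x_1^+-x_1^-|$, and put
$$
\xi^\pm=\xi\pm|\Delta|e,\qquad X=U_\lambda(|\xi|,x_2)+\kappa x_4,\qquad X^\pm=U_\lambda(|\xi^\pm|,x_2^\pm)+\kappa x_4^\pm .
$$
The step from $(\xi,x_2)$ to $(\xi^\pm,x_2^\pm)$ is admissible, so the Proposition gives $\frac12(X^++X^-)\le X$. By (4),
$$\mathcal B(x^\pm)\le(x_3^\pm)^{1/p}(X^\pm)^{1/q}-\xi^\pm\cdot x_1^\pm.$$
Averaging these two inequalities and applying Hölder's inequality, we obtain
$$
\frac{\mathcal B(x^+)+\mathcal B(x^-)}2\le x_3^{1/p}X^{1/q}-\xi\cdot x_1-\frac{|x_1^+-x_1^-|}2\,|\Delta| .
$$
Taking the infimum over $\xi$ and $\lambda$ gives (B2). ∎

## References

1. B. K. Alpert, *A class of bases in $L^2$ for the sparse representation of integral operators*, SIAM J. Math. Anal. 24 (1993), 246–262.
2. R. Bañuelos and A. Osękowski, *On the Bellman function of Nazarov, Treil and Volberg*, arXiv:1401.7197.
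3. V. Borovitskiy, N. N. Osipov, and A. Tselishchev, *Bellman function method for general operators on martingales*, arXiv:2107.06384.
4. D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984), 647–702.
5. D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988), 75–94.
6. F. D'Emilio, *Predictable subordination, sharp martingale inequalities and applications*, arXiv:2609.12238.
7. A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.
8. R. F. Gundy, *A decomposition for $L^1$-bounded martingales*, Ann. Math. Statist. 39 (1968), 134–138.
9. M. Hormozi and J.-X. Zhu, *The Gundy–Stein decomposition with explicit constants*, arXiv:2603.28226.
10. S. V. Kislyakov, *Martingale transforms and uniformly convergent orthogonal series*, Zap. Nauchn. Sem. LOMI 141 (1985), 18–38.
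11. N. N. Osipov, *Bellman function method for general operators on martingales: arbitrary regular filtrations*, arXiv:2309.04874.
12. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
13. L. Slavin and V. Vasyunin, *Inequalities for BMO on $\alpha$-trees*, arXiv:1501.00097.
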